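\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{Fractional Korn's inequalities on arbitrary domains:\\ consistency and sharp constants}
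\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bounded open sets on which the fractional Korn inequality in $W^{s,p}$, $1<p<\infty$, holds with a constant independent of $s\in(0,1)$. They are exactly the sets on which the classical Korn inequality holds for vector fields that are smooth on $\R^n$. No regularity is assumed; the main step is to show that the classical inequality forces the measure density condition. That condition alone gives the fractional inequality for each $s\in(0,1)$ and $p\in[1,\infty]$. On John domains we find the order of the best constant, jointly in $s$ and $p$. With $N=1/(1-s)$, it is $\min\{p,N\}$ for $p>2$ and $\min\{1/(p-1),N/(1+\log N)\}$ for $1\le p\le2$. Thus the known bound $O(N)$ is sharp for $p=\infty$, but for $p=1$ it is too large by a logarithm, even on a ball.
\end{abstract}

\section{Introduction}

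This paper concerns the domains on which fractional Korn inequalities hold and the size of their constants. Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a nonempty bounded open set, not necessarily connected. We write $e(v)=\sym\nabla v=\frac12(\nabla v+\nabla v^\top)$, and
\[
\cR:=\{\psi(x)=Ax+b:\ A+A^\top=0,\ b\in\R^n\}
\]
for the infinitesimal rigid motions. Let $K_{1,p}(\Omega)\le\infty$ be the least $K$ for which the classical Korn inequality
\begin{equation}\label{eq:classical}
\inf_{\psi\in\cR}\|\nabla v-\nabla\psi\|_{L^p(\Omega)}\le K\|e(v)\|_{L^p(\Omega)}\qquad\text{for all }v\in C^\infty(\R^n;\R^n)
\end{equation}
holds. It is infinite for $p=1$ \cite{Ornstein,CFM}. For $1<p<\infty$ it is finite on John domains \cite{ADM,DRS}. Recall that $\Omega$ is a \emph{John domain} if there are $x_*\in\Omega$ and $c>0$ such that each $x\in\Omega$ is joined to $x_*$ by a curve $\gamma$ in $\Omega$, parametrized by arc length from $x$, with $\dist(\gamma(t),\partial\Omega)\ge ct$. Bounded Lipschitz domains are uniform, bounded uniform domains are John, and neither converse holds.

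In linearized peridynamics \cite{Silling} the role of $e(u)$ is played by the projected difference
\[
\cS u(x,y):=(u(x)-u(y))\cdot\frac{x-y}{|x-y|},
\]
which vanishes for $u\in\cR$. For $0<s<1$ and $1\le p\le\infty$, with $1/\infty=0$, put
\[
[u]_{W^{s,p}(\Omega)}:=\left\|\frac{u(x)-u(y)}{|x-y|^{s+n/p}}\right\|_{L^p(\Omega\times\Omega)},\qquad
[u]_{\cX^{s,p}(\Omega)}:=\left\|\frac{\cS u(x,y)}{|x-y|^{s+n/p}}\right\|_{L^p(\Omega\times\Omega)}.
\]
Adding $\|u\|_{L^p(\Omega)}$ gives the norms of $W^{s,p}(\Omega;\R^n)$ and $\cX^{s,p}(\Omega)$. Let $K_{s,p}(\Omega)\le\infty$ be the least $K$ such that
\begin{equation}\label{eq:fractional}
\inf_{\psi\in\cR}[u-\psi]_{W^{s,p}(\Omega)}\le K[u]_{\cX^{s,p}(\Omega)}\qquad\text{for all }u\in L^p(\Omega;\R^n).
\end{equation}

For $1<p<\infty$, inequalities of this form were proved on $C^1$ domains and domains with small Lipschitz constant in \cite{HMMS}, and on uniform domains by Acosta et al.\ \cite{Acosta}. The latter work also treats John domains, but with truncated seminorms. Mengesha and Scott \cite{MS} showed that on Lipschitz domains $K_{s,p}$ is bounded in $s$ for $1<p<\infty$, and is $O(1/(1-s))$ for $p\in\{1,\infty\}$. Harutyunyan and Mikayelyan \cite{HM}, using \cite{H}, cover uniform domains, $1\le p<\infty$ and more general kernels, with a bound that degenerates as $s\to1$. Nonlinear analogs are proved in \cite{Scott,HM}.

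\subsection{Statement of main results}

For a bounded set $F$ of positive measure, let $\Pi_F$ be the $L^2(F)$-orthogonal projection onto $\cR$, extended to $L^1(F;\R^n)$. We write $\Pi=\Pi_\Omega$. Our first result replaces the Lipschitz hypothesis of \cite[Theorem 1.1]{MS} by a necessary and sufficient condition.

\begin{theorem}\label{thm:char}
Let $\Omega\subset\R^n$ be any bounded open set and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[\textbf{(a)}] The classical Korn inequality holds, that is, $K_{1,p}(\Omega)<\infty$.
\item[\textbf{(b)}] There is $C=C(n,p,\Omega)$ such that for all $s\in(0,1)$ and all $u\in L^p(\Omega;\R^n)$,
\begin{equation}\label{eq:uniform}
(1-s)^{-1}\|u-\Pi u\|_{L^p(\Omega)}^p+[u-\Pi u]_{W^{s,p}(\Omega)}^p\le C[u]_{\cX^{s,p}(\Omega)}^p.
\end{equation}
\item[\textbf{(c)}] $\liminf_{s\to1}K_{s,p}(\Omega)<\infty$.
\end{enumerate}
\end{theorem}

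In particular \eqref{eq:uniform} holds, with the full seminorms, on every John domain. Our second result gives the order of the best constant on these domains in the whole range of parameters. Define
\[
\kappa(s,p):=\begin{cases}
\displaystyle\min\left\{\frac1{p-1},\ \frac1{(1-s)\big(1+\log\frac1{1-s}\big)}\right\},&1\le p\le2,\\[3ex]
\displaystyle\min\left\{p,\ \frac1{1-s}\right\},&2<p\le\infty.
\end{cases}
\]

\begin{theorem}\label{thm:sharp}
Let $\Omega$ be a John domain. There is $C=C(\Omega)$ such that for all $s\in(0,1)$, $p\in[1,\infty]$ and $u\in L^p(\Omega;\R^n)$,
\begin{equation}\label{eq:sharp}
(1-s)^{-1/p}\|u-\Pi u\|_{L^p(\Omega)}+\frac{[u-\Pi u]_{W^{s,p}(\Omega)}}{\kappa(s,p)}\le C[u]_{\cX^{s,p}(\Omega)}.
\end{equation}
On every bounded open set, $K_{s,p}(\Omega)\ge c(\Omega)\kappa(s,p)$ with $c(\Omega)>0$. Hence $K_{s,p}(\Omega)\asymp\kappa(s,p)$ on John domains, uniformly in $s$ and $p$.
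\end{theorem}

For $p=1$ this improves \cite[Theorem 1.2]{MS} already on a ball, by a logarithm in the seminorm and by a factor $1-s$ in the $L^1$ norm.

The estimate of \cite[Theorem 1.2]{MS} itself holds on a much larger class of sets. We say that $\Omega$ satisfies the \emph{measure density condition} if, for some $\theta>0$,
\begin{equation}\label{eq:density}
|\Omega\cap B(x,r)|\ge\theta r^n\qquad\text{for all }x\in\Omega,\ 0<r\le\diam\Omega.
\end{equation}

\begin{theorem}\label{thm:dense}
If $\Omega$ satisfies \eqref{eq:density}, then for all $s\in(0,1)$, $p\in[1,\infty]$ and $u\in L^p(\Omega;\R^n)$,
\[
(\diam\Omega)^{-s}\|u-\Pi u\|_{L^p(\Omega)}+(1-s)[u-\Pi u]_{W^{s,p}(\Omega)}\le C(n,\theta)[u]_{\cX^{s,p}(\Omega)}.
\]
\end{theorem}

In this class the factor $1-s$ is optimal for $p=1$ as well as for $p=\infty$; see the end of Section \ref{sec:lower}. We do not claim that \eqref{eq:density} is necessary for \eqref{eq:fractional} at a fixed $s$.

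\subsection{Constrained inequalities and planar domains}

Korn's second inequality and the constrained inequalities extend in the same way.

\begin{corollary}\label{cor:second}
Let $\Omega$ satisfy \eqref{eq:density}, $s\in(0,1)$ and $p\in[1,\infty]$. Then $\cX^{s,p}(\Omega)=W^{s,p}(\Omega;\R^n)$, and
\[
[u]_{W^{s,p}(\Omega)}\le C(\Omega)\left(\alpha\,[u]_{\cX^{s,p}(\Omega)}+(1-s)^{-1/p}\|u\|_{L^p(\Omega)}\right),
\]
with $\alpha=1/(1-s)$ in general and $\alpha=\kappa(s,p)$ on John domains. If $V$ is a closed subspace of $\cX^{s,p}(\Omega)$ with $V\cap\cR=\{0\}$, then $\|u\|_{W^{s,p}(\Omega)}\le C_V[u]_{\cX^{s,p}(\Omega)}$ for all $u\in V$.
\end{corollary}

For planar Jordan domains the condition of Theorem \ref{thm:char} becomes geometric.

\begin{corollary}\label{cor:plane}
Let $\Omega\subset\R^2$ be a bounded Jordan domain and $1<p<\infty$. Then \eqref{eq:uniform} holds with a constant independent of $s$ if and only if $\Omega$ is a John domain.
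\end{corollary}

\subsection{Quantitative results on the classical inequality}

We take from \cite{MS} the idea of gluing local rigid motions at each dyadic scale, and then either applying a classical inequality to the glued field or telescoping over the scales. There this is done on a ball, and Lipschitz domains are reached by a covering argument. An explicit local estimate (Lemma \ref{lem:local}) lets us do it directly on any set satisfying \eqref{eq:density}. The main work lies in two new results about the classical inequality. The first removes all hypotheses on $\Omega$ from Theorem \ref{thm:char}.

\begin{theorem}\label{thm:KornDensity}
If $K=K_{1,p}(\Omega)<\infty$ for some $1<p<\infty$, then $\Omega$ satisfies \eqref{eq:density} with $\theta=c(n,p,K)|\Omega|/(\diam\Omega)^n$.
\end{theorem}

Jiang and Kauranen \cite{JK} derived the John condition from Korn's inequality under a separation hypothesis. Sobolev embeddings are known to imply \eqref{eq:density} without such a hypothesis \cite{HKT}, but that argument uses a gain of integrability which \eqref{eq:classical} lacks. Our proof is closer in spirit to the converse of Rademacher's theorem due to De Philippis and Rindler \cite{DR}, although it does not use that result.

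The second result is the source of the logarithm in $\kappa$.

\begin{theorem}\label{thm:log}
There is $C=C(n)$ such that for $1\le p\le2$, $m\ge2$ and $w\in C_c^\infty(\R^n;\R^n)$,
\begin{equation}\label{eq:log}
\|\nabla w\|_{L^p}\le C\left(\frac m{\log m}\|e(w)\|_{L^p}+2^{-m}\|\nabla^2w\|_{L^p}+\|w\|_{L^p}\right).
\end{equation}
For $p=1$ the factor $m/\log m$ cannot be replaced by $o(m/\log m)$.
\end{theorem}

This is a sharp quantitative form of Ornstein's non-inequality for the symmetric gradient. The closest earlier work is by Kazaniecki and Wojciechowski \cite{KW}. For the analogous problem with mixed derivatives of trigonometric polynomials of degree $2^m$, they place the constant between $c\sqrt m$ and $Cm$.

The paper is organized as follows. Section \ref{sec:dense} proves Theorem \ref{thm:dense}, and Section \ref{sec:arbitrary} proves Theorems \ref{thm:KornDensity} and \ref{thm:char}. The upper bounds \eqref{eq:log} and \eqref{eq:sharp} are proved in Section \ref{sec:john}, and the matching lower bounds in Section \ref{sec:lower}. The corollaries are proved in Section \ref{sec:cor}.

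\paragraph{Notation.} Matrices carry the Frobenius product $A:B$ and its norm. We put $J:=\be_2\otimes\be_1-\be_1\otimes\be_2$ and $\sigma:=(1-s)^{-1/p}$. The uncentered Hardy--Littlewood maximal operator is $M$. Unless stated otherwise, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For an affine map $\ell$ and a ball $B$ of radius $\rho$, polar coordinates give
\begin{equation}\label{eq:affine}
[\ell]_{W^{s,p}(B)}\asymp\sigma\rho^{1-s+n/p}|\nabla\ell|,
\end{equation}
with constants depending only on $n$.

\section{Fractional Korn's first inequality under the measure density condition}\label{sec:dense}

In this section $1\le p\le\infty$, and constants depend only on $n$ and $\theta$.

\subsection{Estimates for the projection operator}

For balls and cubes, estimates like (iii) below are obtained by compactness in \cite{MS,HM}.

\begin{lemma}\label{lem:local}
Let $B$ be a ball of radius $r$, and let $F\subset B$ be measurable with $|F|\ge\theta r^n$. For all affine maps $\ell$ and all $u\in L^p(F;\R^n)$,
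\begin{enumerate}
\item[\textbf{(i)}] $\sup_B|\ell|+r|\nabla\ell|\le C\fint_F|\ell|$;
\item[\textbf{(ii)}] $\sup_B|\Pi_Fu|+r|\nabla\Pi_Fu|\le C\fint_F|u|$;
\item[\textbf{(iii)}] $\|u-\Pi_Fu\|_{L^p(F)}\le Cr^{-n/p}\|\cS u\|_{L^p(F\times F)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $\fint_Fy\,dy=0$, so that $F\subset B(0,2)$. For scalar $\ell$, the set $B\cap\{|\ell|<t|\nabla\ell|\}$ has measure at most $C(n)t$. This is at most $|F|/2$ for a suitable $t=t(n,\theta)>0$. Hence $|\nabla\ell|\le C\fint_F|\ell|$, and (i) follows. For $\psi=\Pi_Fu$ we get
\[
\sup_B|\psi|^2\le C\fint_F|\psi|^2=C\fint_Fu\cdot\psi\le C\sup_B|\psi|\fint_F|u|,
\]
which together with (i) gives (ii).

For (iii) we may assume $\Pi_Fu=0$. Then $\fint_Fu=0$, and $U:=\fint_Fu(y)\otimes y\,dy$ is symmetric. By (i), $\Sigma:=\fint_Fy\otimes y\,dy\ge c\,\mathrm{Id}$. Expanding the product gives
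\[
g(x):=\fint_F\big[(u(x)-u(y))\cdot(x-y)\big]\,y\,dy=b-\Sigma u(x)-Ux
\]
with a constant vector $b$. Therefore
\[
\fint_Fg=b,\qquad\fint_Fg(x)\otimes x\,dx=-(\Sigma U+U\Sigma).
\]
Since $(\Sigma U+U\Sigma):U\ge2c|U|^2$, we have $|b|+|U|\le C\fint_F|g|$. Thus $|u|\le C(|g|+\fint_F|g|)$ on $F$. Finally $|g(x)|\le4\fint_F|\cS u(x,y)|\,dy$, and (iii) follows from H\"older's inequality.
\end{proof}

\subsection{Approximation at dyadic scales}

For the rest of this section $\Omega$ satisfies \eqref{eq:density} and, after rescaling, $\diam\Omega=1$. Let $r_k=2^{-k}$ for $k\ge0$, and let $\Delta(r)=\{(x,y)\in\Omega\times\Omega:|x-y|<r\}$. For $u\in L^p(\Omega;\R^n)$ define
\[
\cD_k(u):=r_k^{-1-n/p}\|u(x)-u(y)\|_{L^p(\Delta(r_k))},\qquad
\cE_k:=r_k^{-1-n/p}\|\cS u\|_{L^p(\Delta(10r_k))}.
\]
For a sequence $(a_k)_{k\ge0}$ let $\|a_k\|_{s,p}$ be the $\ell^p$ norm of $(r_k^{1-s}a_k)_{k\ge0}$. Then
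\begin{equation}\label{eq:dyadic}
[u]_{W^{s,p}(\Omega)}\le C\|\cD_k(u)\|_{s,p},\qquad\|\cE_k\|_{s,p}\le C[u]_{\cX^{s,p}(\Omega)},\qquad\|1\|_{s,p}\ge\sigma/2.
\end{equation}
These are immediate for $p=\infty$. For $p<\infty$, the first follows by splitting $\Omega\times\Omega$ into the sets $r_k/2\le|x-y|<r_k$. The second follows from $\sum_{k:10r_k>t}r_k^{-n-sp}\le2(10/t)^{n+sp}$, and the third from $1-2^{-(1-s)p}\le(1-s)p$. With the convention $\cE_k=0$ for $k<0$, we also have, for each $j\ge0$,
\begin{equation}\label{eq:shift}
\|\cE_{k-j}\|_{s,p}=2^{-j(1-s)}\|\cE_k\|_{s,p}.
\end{equation}

\begin{lemma}\label{lem:approx}
There are $v_k\in C^\infty(\R^n;\R^n)$, $k\ge0$, such that $v_0=\Pi u$ on $\Omega$ and
\begin{gather}
r_k^{-1}\|u-v_k\|_p+\|e(v_k)\|_p+r_k\|\nabla^2v_k\|_p+\|\nabla v_{k+1}-\nabla v_k\|_p\le C\cE_k,\label{eq:approx}\\
\cD_k(u-\Pi u)\le C\big(\cE_k+\|\nabla v_k-\nabla v_0\|_p\big).\label{eq:Dk}
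\end{gather}
\end{lemma}

\begin{proof}
Write $r=r_k$. Let $\{x_i\}$ be a maximal $r$-separated subset of $\Omega$. Choose nonnegative $\varphi_i\in C_c^\infty(B(x_i,2r))$ with $\sum_i\varphi_i=1$ on $\Omega$ and $|\nabla^j\varphi_i|\le Cr^{-j}$ for $j\le2$. Put
\[
F_i=\Omega\cap B(x_i,2r),\qquad v_k=\sum_i\varphi_i\,\Pi_{F_i}u.
\]
For $k=0$ every $F_i$ equals $\Omega$, so $v_0=\Pi u$ on $\Omega$. Lemma \ref{lem:local}(iii) and the bounded overlap of the balls $B(x_i,2r)$ give $\|u-v_k\|_p\le Cr\cE_k$.

For $x\in\Omega$ let
\[
F(x)=\Omega\cap B(x,5r),\qquad\psi_x=\Pi_{F(x)}u,\qquad\varepsilon(x)=r^{-1-2n/p}\|\cS u\|_{L^p(F(x)\times F(x))}.
\]
Fubini's theorem gives $\|\varepsilon\|_p\le C\cE_k$, and Lemma \ref{lem:local}(iii) gives $\fint_{F(x)}|u-\psi_x|\le Cr\varepsilon(x)$. On $\Omega\cap B(x,r)$ we have $v_k-\psi_x=\sum_i\varphi_i\Pi_{F_i}(u-\psi_x)$, and $F_i\subset F(x)$ for every term that contributes. By Lemma \ref{lem:local}(ii),
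\begin{equation}\label{eq:pointwise}
|\nabla^j(v_k-\psi_x)|\le Cr^{1-j}\varepsilon(x)\quad\text{on }\Omega\cap B(x,r),\qquad j=0,1,2.
\end{equation}
The same argument gives \eqref{eq:pointwise} for $v_{k+1}-\psi_x$. Evaluating both at $x$ proves \eqref{eq:approx}. For $y\in\Omega\cap B(x,r)$, \eqref{eq:pointwise} also gives
\[
|(v_k-v_0)(y)-(v_k-v_0)(x)|\le Cr\big(\varepsilon(x)+|\nabla v_k(x)-\nabla v_0(x)|\big).
\]
Together with $\cD_k(u-v_k)\le Cr^{-1}\|u-v_k\|_p$, this proves \eqref{eq:Dk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By Lemma \ref{lem:approx}, $\|u-\Pi u\|_p\le C\cE_0$ and $\cD_k(u-\Pi u)\le C\sum_{j\ge0}\cE_{k-j}$. Now use \eqref{eq:dyadic}, \eqref{eq:shift} and $\sum_{j\ge0}2^{-j(1-s)}\le2/(1-s)$.
\end{proof}

When classical inequalities are available on $\Omega$, a single scale suffices.

\begin{lemma}\label{lem:transfer}
Let $L_0\ge1$. Suppose that for each $v\in C^\infty(\R^n;\R^n)$ there is $\psi\in\cR$ with $\|v-\psi\|_p\le L_0\|e(v)\|_p$. Then, for all $k\ge0$,
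\begin{equation}\label{eq:transfer0}
\|u-\Pi u\|_p\le CL_0\cE_k,\qquad\sigma\|u-\Pi u\|_p\le CL_0[u]_{\cX^{s,p}(\Omega)}.
\end{equation}
If $\psi$ can be chosen so that also $\|\nabla v-\nabla\psi\|_p\le L_1\|e(v)\|_p$, then
\begin{equation}\label{eq:transfer1}
\cD_k(u-\Pi u)\le C(L_0+L_1)\cE_k,\qquad[u-\Pi u]_{W^{s,p}(\Omega)}\le C(L_0+L_1)[u]_{\cX^{s,p}(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_k$ correspond to $v_k$. By \eqref{eq:approx}, $\|u-\psi_k\|_p\le CL_0\cE_k$. Since $\Pi u-\psi_k=\Pi(u-\psi_k)$, Lemma \ref{lem:local}(ii) gives $\|\Pi u-\psi_k\|_{W^{1,p}(\Omega)}\le CL_0\cE_k$. This and \eqref{eq:Dk} give the first inequalities in \eqref{eq:transfer0} and \eqref{eq:transfer1}. The second ones follow by taking the norm $\|\cdot\|_{s,p}$ in $k$ and using \eqref{eq:dyadic}.
\end{proof}

\section{Fractional Korn's inequality on arbitrary bounded open sets}\label{sec:arbitrary}

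\subsection{Korn's inequality implies measure density}

In this subsection $K=K_{1,p}(\Omega)<\infty$, and constants depend only on $n$, $p$ and $K$. Define $r_*$ by $|B(0,r_*)|=|\Omega|/2$. We use Korn's inequality only through the next lemma. It says that a small function cannot have a nearly constant nonzero gradient on $\Omega\cap2B$.

\begin{lemma}\label{lem:nondeg}
Let $B=B(z,\rho)$ with $2\rho\le r_*$. For all $G\in W^{1,p}_{\mathrm{loc}}(\R^n;\R^n)$ and $Z\in\R^{n\times n}$,
\[
|Z|^p\,|\Omega\cap B|\le C\int_{\Omega\cap2B}\big(|\nabla G-Z|+\rho^{-1}|G|\big)^p.
\]
\end{lemma}

\begin{proof}
Let $w\in C_c^\infty(2B;\R^n)$, and choose a skew matrix $A$ with $\|\nabla w-A\|_p\le K\|e(w)\|_p$. Then $|A||\Omega\cap2B|^{1/p}\le|A||\Omega\setminus2B|^{1/p}\le K\|e(w)\|_p$. Hence
\begin{equation}\label{eq:compactKorn}
\|\nabla w\|_p\le2K\|e(w)\|_p.
\end{equation}
By mollification we may assume that $G$ is smooth. Let $g$ be a component of $G$, let $\xi$ be the corresponding row of $Z$, and let $\eta\perp\xi$ be a unit vector. Choose $f\in C_c^\infty(2B)$ with $f=\eta\cdot(x-z)$ on $B$ and $|\nabla f|+\rho|\nabla^2f|\le C$. The field $w=f\xi-g\nabla f$ satisfies
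\[
\nabla w=(\xi\otimes\nabla f-\nabla f\otimes\xi)-\nabla f\otimes(\nabla g-\xi)-g\nabla^2f.
\]
The first term is skew, and its norm on $B$ is $\sqrt2|\xi|$. The other two are bounded by $C(|\nabla g-\xi|+\rho^{-1}|g|)$. Apply \eqref{eq:compactKorn} and sum over the components.
\end{proof}

On a set of very low density we shall find many fields of divergence one, living at well separated scales. Two block averages of their gradients must nearly agree. The coarser average is locally almost constant, while the finer one is the gradient of a small function. This contradicts the lemma.

\begin{proof}[Proof of Theorem \ref{thm:KornDensity}]
It suffices to find $\varepsilon=\varepsilon(n,p,K)>0$ such that $|\Omega\cap B(x_0,r)|\ge\varepsilon r^n$ for all $x_0\in\Omega$ and $r\le r_*$. We use an integer $m\ge1$ and numbers $\tau\le1/20$, $\delta<1$ and $\varepsilon<|B(0,1)|$, to be fixed in this order. The constants $C$ do not depend on them.

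\emph{Step 1: a ball of low density.} Suppose that $|\Omega\cap B(x_0,r)|<\varepsilon r^n$. Since $\Omega$ is open, there is a first radius $R$ among $r/2,r/4,\dots$ with $|\Omega\cap B(x_0,R)|\ge\varepsilon R^n$. The sets $E'=\Omega\cap B(x_0,R)$ and $E=\Omega\cap B(x_0,2R)$ satisfy
\begin{equation}\label{eq:EE}
|E|\le2^n\varepsilon R^n\le2^n|E'|.
\end{equation}
Write $\|H\|_{t,E}=(\fint_E|H|^t)^{1/t}$, and fix $q=n+p$.

\emph{Step 2: fields of divergence one.} For $1\le j\le2^m$ put
\[
\lambda_j=\delta^{2^m+1-j},\qquad O_j=\{M\one_E>\lambda_j\},\qquad d_j(x)=\dist(x,\R^n\setminus O_j).
\]
The sets $O_j$ are bounded and open, decrease with $j$, and contain $E$. The weak type inequality gives $|O_j|\le C|E|/\lambda_j$. By \eqref{eq:EE}, if $\varepsilon$ is small in terms of $n$, $m$ and $\delta$, then
\begin{equation}\label{eq:dsmall}
d_j\le d_1\le C|O_1|^{1/n}\le R.
\end{equation}
Let $\Gamma$ be the fundamental solution of the Laplacian, and put $G_j=\nabla\Gamma*\one_{O_j}$ and $X_j=\nabla G_j$. In $O_j$ the matrix field $X_j$ is harmonic and has trace one. The Calder\'on--Zygmund inequality gives $\int_{\R^n}|X_j|^q\le C|O_j|\le C|E|/\lambda_j$.

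For $x\in E$ define
\[
\cA_kH(x)=\Big(\fint_{B(x,d_k(x)/2)}|H|^q\Big)^{1/q}.
\]
If $|y-x|<d_k(x)/2$, then $d_k(x)/2<d_k(y)<3d_k(x)/2$ and $x\in B(y,d_k(y))$. Also $|E\cap B(y,2d_k(y))|\le C\lambda_kd_k(y)^n$, because this ball meets the complement of $O_k$. Fubini's theorem now gives $\int_E(\cA_kH)^q\le C\lambda_k\int_{\R^n}|H|^q$. Therefore
\begin{equation}\label{eq:Akj}
\|\cA_kX_j\|_{q,E}\le C(\lambda_k/\lambda_j)^{1/q}=C\delta^{(j-k)/q}.
\end{equation}
By the mean value property, $|X_j|\le\cA_jX_j$ on $E$. Thus $\|X_j\|_{q,E}\le C$.

\emph{Step 3: two blocks with nearly equal averages.} Divide $\{1,\dots,2^m\}$ repeatedly into halves. For a block $I$, let $X_I$ and $G_I$ be the averages of $X_j$ and $G_j$ over $j\in I$. Let $S_l$ be the mean of $\|X_I\|_{2,E}^2$ over the $2^l$ blocks of generation $l$, so that $0\le S_l\le C$ for $0\le l\le m$. By the parallelogram law, $S_{l+1}-S_l$ is the mean of $\frac14\|X_I-X_{I'}\|_{2,E}^2$, where $I$ and $I'$ are the left and right halves of a block of generation $l$. So some such pair has $\|X_I-X_{I'}\|_{2,E}^2\le C/m$. H\"older's inequality and the bound in $L^q$ give $\alpha=\alpha(n,p)>0$ with
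\begin{equation}\label{eq:blocks}
\|X_I-X_{I'}\|_{p,E}\le Cm^{-\alpha}.
\end{equation}

\emph{Step 4: the contradiction.} Let $k=\max I$. By Vitali's lemma, $E'$ is covered by balls $B_i=B(x_i,\rho_i)$ with $x_i\in E'$ and $\rho_i=\tau d_k(x_i)$, such that the balls $\frac15B_i$ are disjoint. On $2B_i$ we have $|d_k-d_k(x_i)|\le d_k(x_i)/10$. Hence the balls $2B_i$ have overlap at most $C(n)$, and
\[
|x-x_i|\le3\tau d_k(x)\le d_k(x)/4\qquad\text{for }x\in2B_i.
\]
By \eqref{eq:dsmall}, $2B_i\subset B(x_0,2R)$. Thus $\Omega\cap2B_i=E\cap2B_i$ and $2\rho_i\le r_*$.

Let $x\in E\cap2B_i$. For $j\in I$ we have $d_j\ge d_k$, so the interior gradient estimate for harmonic functions gives
\[
|X_j(x)-X_j(x_i)|\le C\tau\,\cA_jX_j(x).
\]
For $j\in I'$, Morrey's inequality on $B(x,d_k(x)/2)$ gives
\[
\rho_i^{-1}|G_j(x)-G_j(x_i)|\le C\tau^{-1}\cA_kX_j(x).
\]
Apply Lemma \ref{lem:nondeg} on $B_i$ with $G=G_{I'}-G_{I'}(x_i)$ and $Z=X_I(x_i)$. Since $Z$ has trace one, we get $|\Omega\cap B_i|\le C\int_{E\cap2B_i}H^p$, where
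\[
H=|X_{I'}-X_I|+\frac{\tau}{\#I}\sum_{j\in I}\cA_jX_j+\frac{1}{\tau\,\#I'}\sum_{j\in I'}\cA_kX_j.
\]
Sum over $i$, and use \eqref{eq:EE}, \eqref{eq:Akj} and \eqref{eq:blocks}. As $j>k$ for $j\in I'$, the result is
\[
1\le C\|H\|_{p,E}\le C\big(m^{-\alpha}+\tau+\tau^{-1}\delta^{1/q}\big).
\]
This is false if we take $m$ large, $\tau$ small, and then $\delta$ small.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{thm:char}]
We may assume that $0\in\Omega$ and $\diam\Omega=1$. Clearly (b) implies (c).

Assume (a), and let $K=K_{1,p}(\Omega)$. Theorem \ref{thm:KornDensity} gives \eqref{eq:density}. For $f\in C^\infty(\R^n)$, the field $f(x)Jx$ has gradient $fJ+Jx\otimes\nabla f$. So \eqref{eq:classical} gives a constant matrix $A$ with $\|fJ-A\|_p\le(K+1)\|\nabla f\|_p$. Taking the $(2,1)$ entry yields the Poincar\'e inequality
\[
\inf_{c\in\R}\|f-c\|_p\le(K+1)\|\nabla f\|_p.
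\]
Given a smooth $v$, choose $\nabla\psi$ by \eqref{eq:classical}, and then the constant part of $\psi$ by this inequality. Both hypotheses of Lemma \ref{lem:transfer} then hold, and (b) follows.

Assume (c), so that $K_{s_j,p}(\Omega)\le K<\infty$ for a sequence $s_j\to1$. Let $w\in C^\infty(\R^n;\R^n)$. As $s\to1$,
\[
(1-s)[w]^p_{W^{s,p}(\Omega)}\to\frac1p\int_\Omega\int_{\Sph}|\nabla w\,\omega|^p\,d\omega\,dx,\qquad
(1-s)[w]^p_{\cX^{s,p}(\Omega)}\to\frac1p\int_\Omega\int_{\Sph}|\omega\cdot e(w)\omega|^p\,d\omega\,dx.
\]
This is the elementary case of the formula of \cite{BBM}, and it needs no regularity of $\Omega$. Indeed, Taylor's formula gives the limit of the inner integrals at each $x\in\Omega$, and dominated convergence applies because $w$ is Lipschitz on a ball containing $\Omega$.

Now fix a smooth $v$, and choose $\psi_j\in\cR$ with $[v-\psi_j]_{W^{s_j,p}(\Omega)}\le K[v]_{\cX^{s_j,p}(\Omega)}$. Then $(1-s_j)[\psi_j]^p_{W^{s_j,p}(\Omega)}$ is bounded, so $\nabla\psi_j$ is bounded by \eqref{eq:affine}. Along a subsequence, $\nabla\psi_j\to\nabla\psi$ for some $\psi\in\cR$. By \eqref{eq:affine} again, $(1-s_j)[\psi_j-\psi]^p_{W^{s_j,p}(\Omega)}\to0$. The two limits above, for $w=v-\psi$, give $\|\nabla v-\nabla\psi\|_p\le C(n)K\|e(v)\|_p$. This is (a).
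\end{proof}

The proof also covers other kernels. Under (a), the first inequality in \eqref{eq:transfer1} shows that $w=u-\Pi u$ satisfies
\[
\iint_{\Delta(r)}|w(x)-w(y)|^p\le C\iint_{\Delta(20r)}|\cS u|^p\qquad\text{for all }r>0.
\]
By the layer cake formula, \eqref{eq:fractional} therefore holds with $|x-y|^{-n-sp}$ replaced by $\varrho(|x-y|)$, for any nonincreasing $\varrho>0$ with $\varrho(t)\le D\varrho(2t)$. The constant depends on $\varrho$ only through $D$. In particular, the moment conditions of \cite{HM} are not needed for this inequality when $1<p<\infty$.

\section{Fractional Korn's inequality on John domains}\label{sec:john}

\subsection{The logarithmic estimate on \texorpdfstring{$\R^n$}{Rn}}

In this subsection $1\le p\le2$, norms are taken over $\R^n$, and constants depend only on $n$. For $\xi\ne0$ write $\omega=\xi/|\xi|$, and define a linear map on symmetric matrices by
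\[
T(\xi)G=\big(2G\omega-(\omega\cdot G\omega)\omega\big)\otimes\omega.
\]
Then $T(\xi)\sym(z\otimes\xi)=z\otimes\xi$, so $\nabla v=T(D)e(v)$. The multiplier $T$ is smooth away from the origin, even, and homogeneous of degree zero.

Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix a kernel $\Phi$ with
\[
\int\Phi=1,\qquad\Phi(x)\asymp\langle x\rangle^{-n-2},\qquad\operatorname{supp}\widehat\Phi\subset B(0,1).
\]
For example, take a multiple of $\langle\cdot\rangle^{-n-2}*|\phi|^2$ with $0\ne\widehat\phi\in C_c^\infty(B(0,1/2))$. Then $\nabla\Phi\in L^1$ and $\|f-\Phi*f\|_p\le C\|\nabla f\|_p$.

The next lemma says that $\log R$ consecutive scales cost no more than one, provided that averaging over them loses little of the norm of the strain. In that case the strain locally has an almost constant direction $P$, and such a strain can oscillate in at most two directions. The rigidity of strains with constant direction is familiar from blow-up arguments such as \cite{DR}. Finding good scales by means of a monotone quantity is the method of quantitative differentiation; see \cite{CKN}.

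\begin{lemma}\label{lem:block}
There is $\gamma=\gamma(n)\ge1$ with the following property. Let $R\ge2$. Let $v$ and all its derivatives belong to $L^1\cap L^\infty$, with $\operatorname{supp}\widehat v\subset B(0,R)$, and put $g=e(v)$. Then
\[
\|\nabla v-\Phi*\nabla v\|_p\le C\|g\|_p+CR^\gamma\|g\|_p^{1-p/2}\big(\|g\|_p^p-\|\Phi*g\|_p^p\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix a smooth $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$, and put $h(\xi)=1-\zeta(|\xi|/4)$. The identity $\partial_j\partial_kv_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$ shows that $v^\flat=v-h(D)v$ satisfies
\[
\|\nabla v^\flat-\Phi*\nabla v^\flat\|_p\le C\|\nabla^2v^\flat\|_p\le C\|\nabla e(v^\flat)\|_p\le C\|g\|_p.
\]
It therefore suffices to bound the norm of $F=h(D)\nabla v$, for which $\widehat F=hT\widehat g$.

\emph{Step 1: frequencies near a line.} Let $\cM$ be the Banach algebra of Fourier transforms of measures $\nu$, scalar or with values in linear maps, with norm $\int\langle x\rangle^{n+1}d|\nu|$. For $a\in\Sph$ put $\pi_a=\mathrm{Id}-a\otimes a$ and $\chi_a(\xi)=\zeta(|\pi_a\xi|)$. We claim that
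\begin{equation}\label{eq:tube}
\|\chi_a\|_{\cM}+\|hT\chi_a\|_{\cM}\le C.
\end{equation}
The function $\chi_a$ is the Fourier transform of a fixed radial Schwartz density on the hyperplane $a^\perp$, and $h\in\cM$. So it remains to treat $h\chi_a(T-T(a))$. This is supported in the tube $\{|\pi_a\xi|\le2,\ |\xi|\ge4\}$, where $\omega$ is within $C/|\xi|$ of $a$ or $-a$. Since $T$ is even and homogeneous, this function and each of its derivatives are $O(1/|\xi|)$ on the tube. They are thus bounded in $L^2$, uniformly in $a$. Plancherel's theorem and the Cauchy--Schwarz inequality give \eqref{eq:tube}.

\emph{Step 2: two exceptional lines.} Let $P$ be a real symmetric matrix with $|P|=1$, and put $P_\omega=\pi_\omega P\pi_\omega$. If $P_\omega=0$, the polynomial $x\cdot Px$ vanishes on $\omega^\perp$, so it is divisible by $\omega\cdot x$. This cannot happen for three pairwise nonparallel vectors $\omega$.

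We use \L{}ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR}: if $f_1,f_2$ are polynomials on a compact semialgebraic set and $f_1$ vanishes wherever $f_2$ does, then $|f_1|^l\le C|f_2|$ there for some $l\ge1$. It gives $l=l(n)$ such that
\[
\prod_{1\le i<j\le3}\big(1-(\omega_i\cdot\omega_j)^2\big)^l\le C\sum_{i=1}^3|P_{\omega_i}|^2
\]
for all such $P$ and all $\omega_1,\omega_2,\omega_3\in\Sph$. Let $a$ minimize $|P_\omega|$ over $\Sph$, and let $b$ minimize it over $\{\omega:|\pi_a\omega|\ge1/(2R)\}$. The inequality for the triple $a,b,\omega$ gives
\begin{equation}\label{eq:elliptic}
|P_\omega|\ge cR^{-3l}\qquad\text{whenever }|\pi_a\omega|,\,|\pi_b\omega|\ge1/(2R).
\end{equation}

\emph{Step 3: a representation of $F$.} Put $g^P=g-(g:P)P$. Since $P_\omega\xi=0$, we have $\widehat g(\xi):P_\omega=0$. Also $P:P_\omega=|P_\omega|^2$. Hence
\[
\widehat g=\widehat{g^P}-\frac{\widehat{g^P}:P_\omega}{|P_\omega|^2}\,P\qquad\text{wherever }P_\omega\ne0.
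\]
It follows that
\begin{equation}\label{eq:representation}
F=\nu_P*g+L_P*g^P,
\end{equation}
where
\begin{align*}
\widehat{\nu_P}&=hT(\chi_a+\chi_b-\chi_a\chi_b),\\
\widehat{L_P}(\xi)G&=h(1-\chi_a)(1-\chi_b)\,\zeta(|\xi|/R)\,T(\xi)\Big(G-\frac{G:P_\omega}{|P_\omega|^2}P\Big).
\end{align*}
By \eqref{eq:tube}, $\|\widehat{\nu_P}\|_{\cM}\le C$. On the support of $\widehat{L_P}$ we have $4\le|\xi|\le2R$ and $|\pi_a\xi|,|\pi_b\xi|\ge1$, so \eqref{eq:elliptic} applies. Thus $\widehat{L_P}$ is smooth, and its derivatives of order at most $n+2$ are bounded by $C$ times a fixed power of $R$. Consequently
\[
|L_P(x)|\le CR^\gamma\Phi(x)
\]
for some $\gamma=\gamma(n)\ge1$. These bounds are uniform in $P$.

\emph{Step 4: the choice of $P$.} Define the continuous functions
\[
\alpha=\Phi*|g|,\qquad\beta=|\Phi*g|,\qquad H=\sqrt{\alpha(\alpha-\beta)}.
\]
Tile $\R^n$ by closed unit lattice cubes $Q$. Let $z_Q$ minimize $H$ on $Q$, and choose a unit symmetric matrix $P=P(Q)$ with $(\Phi*g)(z_Q):P=\beta(z_Q)$. We have $|g^P|^2\le2|g|(|g|-g:P)$. Moreover $\Phi(x-y)\le C\Phi(z_Q-y)$ for $x\in Q$ and all $y$. By the Cauchy--Schwarz inequality, for $x\in Q$,
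\[
|L_P*g^P(x)|\le CR^\gamma(\Phi*|g^P|)(z_Q)\le CR^\gamma H(z_Q)\le CR^\gamma H(x).
\]
Next, the mass of $|\nu_P|$ on $\mu+[0,1)^n$ is at most $C\langle\mu\rangle^{-n-1}$. Minkowski's inequality gives
\[
\|\nu_P*g\|_{L^p(Q)}\le C\sum_{\mu\in\mathbb Z^n}\langle\mu\rangle^{-n-1}\|g\|_{L^p(3Q-\mu)}.
\]
Use \eqref{eq:representation} on each $Q$ with $P=P(Q)$, and take the $\ell^p$ norm over the cubes. We obtain $\|F\|_p\le C\|g\|_p+CR^\gamma\|H\|_p$. Finally $\alpha^{p-1}(\alpha-\beta)\le\alpha^p-\beta^p$ and $\|\alpha\|_p\le\|g\|_p$, so H\"older's inequality gives
\[
\|H\|_p\le\|\alpha\|_p^{1-p/2}\Big(\int\alpha^{p-1}(\alpha-\beta)\Big)^{1/2}\le\|g\|_p^{1-p/2}\big(\|g\|_p^p-\|\Phi*g\|_p^p\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:log}]
Put $R=2m^{1/(4\gamma)}$, $N=\lceil m/\log_2R\rceil$ and $\Phi_j(x)=R^{jn}\Phi(R^jx)$. Define
\[
w_N=\Phi_N*w,\qquad w_j=\Phi_j*w_{j+1}\quad(0\le j<N).
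\]
The numbers $\delta_j=\|e(w_{j+1})\|_p^p-\|e(w_j)\|_p^p$ are nonnegative, and their sum is at most $\|e(w)\|_p^p$. The Fourier transform of $w_{j+1}$ is supported in $B(0,R^{j+1})$. After a dilation by $R^j$, Lemma \ref{lem:block} gives
\[
\|\nabla w_{j+1}-\nabla w_j\|_p\le C\|e(w)\|_p+CR^\gamma\|e(w)\|_p^{1-p/2}\delta_j^{1/2}.
\]
Summing over $j$ and using the Cauchy--Schwarz inequality, we find
\[
\|\nabla w_N-\nabla w_0\|_p\le C(N+R^\gamma\sqrt N)\|e(w)\|_p\le C\frac m{\log m}\|e(w)\|_p,
\]
since $N\le Cm/\log m$ and $R^\gamma\sqrt N\le Cm^{3/4}$. It remains to note that $\|\nabla w_0\|_p\le C\|w\|_p$ and $\|\nabla w-\nabla w_N\|_p\le CR^{-N}\|\nabla^2w\|_p\le C2^{-m}\|\nabla^2w\|_p$.
\end{proof}

\subsection{Classical inequalities on John domains}

For the rest of this section $\Omega$ is a John domain with $\diam\Omega=1$, and constants depend only on $\Omega$. Condition \eqref{eq:density} follows directly from the definition.

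We use the Boman chain condition for John domains; see \cite{Bojarski,BKL}. It provides $\Lambda\ge2$, a countable family $\cW$ of balls covering $\Omega$, and $B_*\in\cW$ with two properties. First, $\sum_{B\in\cW}\one_{2B}\le\Lambda\one_\Omega$. Second, for each $B\in\cW$ there are distinct balls $B_*=B_0,B_1,\dots,B_l=B$ in $\cW$ such that
\[
B\subset\Lambda B_j,\qquad|B_j\cap B_{j+1}|\ge\Lambda^{-1}\max\{|B_j|,|B_{j+1}|\}.
\]
The chaining argument below is standard \cite{Bojarski,DRS}. We include it because we need the dependence on $p$.

\begin{proposition}\label{prop:john}
Let $v\in C^\infty(\R^n;\R^n)$ and $\psi=\Pi_{2B_*}v$. For $m\ge2$ and $0<t\le1$,
\begin{align}
\|v-\psi\|_p&\le C\|e(v)\|_p,&&1\le p<\infty,\label{eq:J0}\\
\|\nabla v-\nabla\psi\|_p&\le C\frac{p^2}{p-1}\|e(v)\|_p,&&1<p<\infty,\label{eq:J1}\\
\|\nabla v\|_p&\le C\Big(\frac m{\log m}\|e(v)\|_p+2^{-m}t\|\nabla^2v\|_p+t^{-1}\|v\|_p\Big),&&1\le p\le2.\label{eq:J2}
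\end{align}
\end{proposition}

\begin{proof}
Let $B\in\cW$ have radius $\rho=\rho_B$, and put $\psi_B=\Pi_{2B}v$. We have
\begin{equation}\label{eq:segment}
|\cS v(x,y)|\le|x-y|\int_0^1|e(v)(x+\tau(y-x))|\,d\tau.
\end{equation}
Take the norm in $L^p(2B\times2B)$, changing variables in $y$ when $\tau\ge1/2$ and in $x$ otherwise. With Lemma \ref{lem:local}, this gives
\begin{equation}\label{eq:ballPK}
\|v-\psi_B\|_{L^p(2B)}\le C\min\big\{\rho\|e(v)\|_{L^p(2B)},\ \|v\|_{L^p(2B)}\big\}.
\end{equation}
Let $w=\chi\,(v-\psi_B)$, where $\chi\in C_c^\infty(2B)$ is a standard cutoff equal to $1$ on $B$. Then $\|e(w)\|_{L^p(\R^n)}\le C\|e(v)\|_{L^p(2B)}$. By the Mikhlin theorem \cite[Theorem 6.2.7]{Grafakos}, $T(D)$ has norm at most $Cp^2/(p-1)$ on $L^p(\R^n)$. Hence
\begin{equation}\label{eq:ball1}
\|\nabla v-\nabla\psi_B\|_{L^p(B)}\le C\frac{p^2}{p-1}\|e(v)\|_{L^p(2B)}.
\end{equation}
The interpolation inequality $\|\nabla f\|_{L^p(2B)}\le C(\rho\|\nabla^2f\|_{L^p(2B)}+\rho^{-1}\|f\|_{L^p(2B)})$ and \eqref{eq:ballPK} give
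\[
\|\nabla^2w\|_{L^p(\R^n)}\le C\big(\|\nabla^2v\|_{L^p(2B)}+\rho^{-1}\|e(v)\|_{L^p(2B)}\big).
\]
For $p\le2$, apply \eqref{eq:log} to $w(t'\,\cdot)$ with $t'=\min\{t,\rho\}$. Using both bounds in \eqref{eq:ballPK}, we get
\begin{equation}\label{eq:ball2}
\|\nabla v-\nabla\psi_B\|_{L^p(B)}\le C\Big(\frac m{\log m}\|e(v)\|_{L^p(2B)}+2^{-m}t\|\nabla^2v\|_{L^p(2B)}+t^{-1}\|v\|_{L^p(2B)}\Big).
\end{equation}

We next compare $\psi_B$ with $\psi$. Put $a_B=\fint_{2B}|e(v)|$. For consecutive balls of a chain, Lemma \ref{lem:local}(i) with $F=B_j\cap B_{j+1}$ and \eqref{eq:ballPK} with $p=1$ give
\[
\sup_{\Lambda B_j}|\psi_{B_{j+1}}-\psi_{B_j}|+\rho_{B_j}|\nabla\psi_{B_{j+1}}-\nabla\psi_{B_j}|\le C\rho_{B_j}(a_{B_j}+a_{B_{j+1}}).
\]
Consecutive radii are comparable. Hence on $B$ we have $|\psi_B-\psi|\le CH_0$ and $|\nabla\psi_B-\nabla\psi|\le CH_1$, where
\[
H_0=\sum_{B'\in\cW}\rho_{B'}a_{B'}\one_{\Lambda B'},\qquad H_1=\sum_{B'\in\cW}a_{B'}\one_{\Lambda B'}.
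\]
By bounded overlap, $H_0(x)\le C\int_\Omega|x-y|^{1-n}|e(v)(y)|\,dy$. Young's inequality gives $\|H_0\|_p\le C\|e(v)\|_p$. For $\phi\ge0$,
\[
\int\phi H_1\le C\sum_{B'\in\cW}\int_{2B'}|e(v)|\,M\phi\le C\|e(v)\|_p\|M\phi\|_{L^{p'}(\R^n)}.
\]
The norm of $M$ on $L^{p'}$ is at most $Cp$, so $\|H_1\|_p\le Cp\|e(v)\|_p$. Combine these two bounds with the $\ell^p$ sums over $\cW$ of \eqref{eq:ballPK}, \eqref{eq:ball1} and \eqref{eq:ball2}. This proves \eqref{eq:J0} and \eqref{eq:J1}, and also \eqref{eq:J2}, since $|\nabla\psi|\le C\|v\|_p$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{eq:sharp}]
For $p=\infty$ this is Theorem \ref{thm:dense}, so let $p<\infty$. The bound on $\|u-\Pi u\|_p$ follows from \eqref{eq:J0} and \eqref{eq:transfer0}. For the seminorm, Theorem \ref{thm:dense} gives the constant $C/(1-s)$. If $p>1$, then \eqref{eq:J1} and \eqref{eq:transfer1} give the constant $Cp^2/(p-1)$. Only the logarithmic bound for $1\le p\le2$ remains.

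Let $m=\lceil1/(1-s)\rceil\ge2$, and let $v_k$ be as in Lemma \ref{lem:approx}. For $0\le j\le k\le j+m$, apply \eqref{eq:J2} to $v_k-v_j$ with $t=r_j$. Since $2^{-m}t\le r_k\le t$, \eqref{eq:approx} yields
\[
\|\nabla v_k-\nabla v_j\|_p\le C\frac m{\log m}(\cE_k+\cE_j).
\]
Now pass from an arbitrary $k$ down to $0$ in steps of length $m$, the last step possibly shorter. By \eqref{eq:transfer0}, $\cE_0\le C\|u-\Pi u\|_p\le C\cE_k$. So \eqref{eq:Dk} gives
\[
\cD_k(u-\Pi u)\le C\frac m{\log m}\sum_{i\ge0}\cE_{k-im}.
\]
Since $\sum_{i\ge0}2^{-im(1-s)}\le2$, \eqref{eq:dyadic} and \eqref{eq:shift} give
\[
[u-\Pi u]_{W^{s,p}(\Omega)}\le C\frac m{\log m}[u]_{\cX^{s,p}(\Omega)}\le\frac{C\,[u]_{\cX^{s,p}(\Omega)}}{(1-s)\big(1+\log\frac1{1-s}\big)}.\qedhere
\]
\end{proof}

\section{Optimality of the constants}\label{sec:lower}

The test fields for $p\le2$ are a smooth version of the laminates of Conti, Faraco and Maggi \cite{CFM}, written with products as in \cite{KW}. The growth of the classical constant as $p\to1$ and $p\to\infty$ is known; see \cite{Cassese}. Here we must also control the finest scale. The point is that $k$ oscillations need a ratio of only $O(k)$ between consecutive frequencies.

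\begin{lemma}\label{lem:laminate}
There are positive constants $c,C,k_0$ depending only on $n$ such that, for each integer $k\ge k_0$, some $u\in C_c^\infty(B(0,1);\R^n)$ satisfies
\[
\|\nabla u\|_{L^1}\ge ck,\qquad\|u\|_{L^1}+\|e(u)\|_{L^1}\le C,\qquad\|\nabla u\|_{L^\infty}\le C4^k,\qquad\|\nabla^2u\|_{L^\infty}\le k^{Ck}.
\]
\end{lemma}

\begin{proof}
Fix $0\le a_0\in C_c^\infty(B(0,1))$ with integral $1$. Fix a smooth $1$-periodic function $\beta$ of mean $1$, with $0\le\beta\le4$ and $\beta=0$ on $[0,\frac12]$. Let $\eta$ be a periodic primitive of $\beta-1$. Put $C_0=\max\{1,\|\nabla a_0\|_{L^1},3\|\beta'\|_{L^\infty}\}$ and $\lambda=16C_0k$. Let $i_j=1$ for odd $j$ and $i_j=2$ for even $j$. Define
\[
a_j(x)=a_{j-1}(x)\beta(\lambda^jx_{i_j}),\qquad u(x)=\sum_{j=1}^k\lambda^{-j}a_{j-1}(x)\eta(\lambda^jx_{i_j})\,\be_{3-i_j}.
\]
The product rule gives $|\nabla^la_j|\le C4^j\lambda^{lj}$ for $l\le2$. The two $L^\infty$ bounds follow.

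If $f$ is Lipschitz with compact support, and $h$ is bounded and $1$-periodic with mean $\bar h$, integration by parts gives
\begin{equation}\label{eq:osc}
\Big|\int f(x)\big(h(\lambda^jx_{i_j})-\bar h\big)\,dx\Big|\le2\|h\|_{L^\infty}\lambda^{-j}\|\nabla f\|_{L^1}.
\end{equation}
Therefore the numbers $\alpha_j=\int a_j$ and $b_j=\lambda^{-j}\|\nabla a_j\|_{L^1}$ satisfy
\[
|\alpha_j-\alpha_{j-1}|\le8b_{j-1}/\lambda,\qquad b_j\le4b_{j-1}/\lambda+\|\beta'\|_{L^\infty}\alpha_{j-1}.
\]
By induction, $|\alpha_j-1|\le j/(2k)$ and $b_j\le C_0$ for $j\le k$. Hence $\|u\|_{L^1}\le C$, and
\[
\nabla u=\sum_{j=1}^k(a_j-a_{j-1})\,\be_{3-i_j}\otimes\be_{i_j}+Y,\qquad\|Y\|_{L^1}\le Ck/\lambda\le C.
\]
The symmetric part of the sum telescopes to $(a_k-a_0)\sym(\be_1\otimes\be_2)$, so $\|e(u)\|_{L^1}\le C$.

Up to an error bounded in $L^1$, $\partial_1u_2-\partial_2u_1$ equals $\Theta=\sum_{j=1}^k(-1)^{j-1}(a_j-a_{j-1})$. Consider the sets
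\[
Z_j=\{x:\ a_{j-1}(x)>0,\ \lambda^jx_{i_j}\in[0,\tfrac12]+\mathbb Z\},\qquad1\le j\le k.
\]
On $Z_j$ we have $a_l=0$ for all $l\ge j$. So these sets are disjoint, and on $Z_j$
\[
\Theta=\Theta_j:=-a_0+2\sum_{l=1}^{j-1}(-1)^{l-1}a_l.
\]
Let $f_j=\min\{|\Theta_j|,a_{j-1}\}$. It vanishes where $a_{j-1}=0$, and $\|\nabla f_j\|_{L^1}\le C\lambda^{j-1}$. By \eqref{eq:osc},
\[
\int_{Z_j}|\Theta|\ge\int_{Z_j}f_j\ge\frac12\int f_j-\frac C\lambda.
\]
Since $|\Theta_{j+1}-\Theta_j|=2a_j$, at each point one of $|\Theta_j|$ and $|\Theta_{j+1}|$ is at least $a_j$. As $a_{j-1}\ge a_j/4$, we get $f_j+f_{j+1}\ge a_j/4$. Summing over $j$ gives $\|\Theta\|_{L^1}\ge(k-1)/32-C$, which proves the lemma.
\end{proof}

For these fields, $2^{-m}\|\nabla^2u\|_{L^1}\le1$ with some $m\asymp k\log k$, and then $m/\log m\asymp k$. This proves the last assertion of Theorem \ref{thm:log}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
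The constant $K_{s,p}$ is invariant under translations and dilations, so we may assume that $B(0,4)\subset\Omega$. Constants depend only on $\Omega$. Let $u\neq0$ be Lipschitz and supported in $\overline{B(0,1)}$. By \eqref{eq:segment} and polar coordinates,
\[
[u]_{\cX^{s,p}(\Omega)}\le C\sigma\|e(u)\|_p.
\]
Since $u=0$ on $B(3\be_1,1)$, \eqref{eq:affine} gives $[\psi]_{W^{s,p}(\Omega)}\le C\sigma|\nabla\psi|\le C[u-\psi]_{W^{s,p}(\Omega)}$ for every $\psi\in\cR$. Therefore
\begin{equation}\label{eq:test}
K_{s,p}(\Omega)\ge c\,\frac{[u]_{W^{s,p}(\Omega)}}{\sigma\|e(u)\|_p}.
\end{equation}

\emph{The case $2<p\le\infty$.} Put $k=\kappa(s,p)$ and $u(x)=\min\{k,\log_+(1/|x|)\}\,Jx$. Then $|e(u)|\le1$, and $u=kJx$ on the ball of radius $\exp(-k)$. By \eqref{eq:affine} and \eqref{eq:test},
\[
K_{s,p}(\Omega)\ge ck\exp\big(-k(1-s)-kn/p\big)\ge ck\exp(-1-n).
\]

\emph{The case $1\le p\le2$.} Since $K_{s,p}\ge1$, we may assume that $k=\lfloor\kappa(s,p)\rfloor\ge k_0$. Then
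\[
k(p-1)\le1,\qquad(1-s)k\log k\le1.
\]
Take $u$ from Lemma \ref{lem:laminate}. Interpolating between $L^1$ and $L^\infty$ gives $\|e(u)\|_p\le C4^{k(1-1/p)}\le C$. If $C_1$ is large, then for $0<t\le t_0:=k^{-C_1k}$ Taylor's formula gives
\[
\fint_{\Sph}\|u(\cdot+t\omega)-u\|_{L^1}\,d\omega\ge c\,t\|\nabla u\|_{L^1}-t^2\|\nabla^2u\|_{L^1}\ge c'tk.
\]
These differences are supported in $B(0,2)$. By H\"older's inequality,
\[
[u]_{W^{s,p}(\Omega)}\ge ck\Big(\int_0^{t_0}t^{(1-s)p-1}\,dt\Big)^{1/p}\ge c'k\sigma t_0^{1-s}\ge c'k\sigma\exp(-C_1).
\]
Now \eqref{eq:test} gives $K_{s,p}(\Omega)\ge c\kappa(s,p)$.
\end{proof}

The logarithmic gain can fail if only \eqref{eq:density} is assumed. Let $\Omega$ be the union of two balls with disjoint closures, and let $u=Jx$ on one and $u=0$ on the other. Then $[u]_{\cX^{s,1}(\Omega)}\le C$, while \eqref{eq:affine} gives $[u-\psi]_{W^{s,1}(\Omega)}\ge c/(1-s)$ for all $\psi\in\cR$. So the factor $1-s$ in Theorem \ref{thm:dense} is optimal for $p=1$.

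\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:second}]
By \eqref{eq:affine} and Lemma \ref{lem:local}(ii), $[\Pi u]_{W^{s,p}(\Omega)}\le C\sigma\|u\|_p$. Theorems \ref{thm:dense} and \ref{thm:sharp} now give the stated inequality, and hence the equality of the spaces with equivalent norms. If $V$ is closed and $V\cap\cR=\{0\}$, the distance to $V$ in $W^{s,p}$ is a norm on the finite-dimensional space $\cR$. So $\|\Pi u\|_{W^{s,p}(\Omega)}\le C_V\|u-\Pi u\|_{W^{s,p}(\Omega)}$ for $u\in V$, and Theorem \ref{thm:dense} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
John domains satisfy \eqref{eq:uniform} by Theorem \ref{thm:sharp}. Conversely, if \eqref{eq:uniform} holds uniformly in $s$, then \eqref{eq:classical} holds by Theorem \ref{thm:char}. By a theorem of Lewis \cite{Lewis}, restrictions of functions in $C^\infty(\R^2)$ are dense in $W^{1,p}(\Omega)$ when $\Omega$ is a Jordan domain and $1<p<\infty$. Thus Korn's inequality holds on all of $W^{1,p}(\Omega;\R^2)$. By Jiang and Kauranen \cite{JK}, a bounded simply connected planar domain with this property is a John domain.
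\end{proof}

\end{document}
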